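\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[On a problem of Blaschke]{Reverse Alexandrov-Fenchel inequalities,
sphere packings, and a problem of Blaschke}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1916, Blaschke asked for the least volume of a convex body with given
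surface area and mean width. We determine this volume to second order at the
ball in every dimension $n\ge3$. The answer is governed by a packing problem
for balls in $\R^{n-1}$. In particular, a solution of Blaschke's problem in
$\R^n$ would determine the optimal sphere packing density of $\R^{n-1}$ up to
a factor $n$. We also obtain a chain of sharp reverse Alexandrov-Fenchel
inequalities for all quermassintegrals of bodies near the ball, and a
third-order Brunn-Minkowski inequality for arbitrary convex bodies.
\end{abstract}

\subjclass[2010]{52A39; 52A40; 52C17}
\keywords{Mixed volumes; Alexandrov-Fenchel inequality; Blaschke diagram;
sphere packing}

\maketitle

\section{Introduction}

\subsection{}

Let $B$ be the Euclidean unit ball of $\R^n$, where $n\ge3$. The normalized
quermassintegrals of a convex body $K$ are the mixed volumes
$v_j=\V(K[j],B[n-j])/\Vol(B)$, so that
$$
 \Vol(B+\lambda K)=\Vol(B)\sum_{j=0}^n\binom nj v_j\lambda^j .
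$$
Thus $v_0=1$, while $v_1$, $v_{n-1}$ and $v_n$ are the mean width, surface
area and volume of $K$, each divided by its value at $B$. The
Alexandrov-Fenchel inequality \cite[\S7.3]{Sch14} gives
$$
 v_j^2\ge v_{j-1}v_{j+1}.
$$

Which further inequalities do mixed volumes satisfy? Shephard \cite{She60}
showed that every positive log-concave sequence consists of the mixed volumes
of some pair of bodies. The higher-order determinantal inequalities proposed
by Fedotov were refuted by van Handel \cite{vH23}, using the Hodge-Riemann
relations (see also \cite{BKW23}). The oldest form of the question, in which
one of the two bodies is required to be the ball, is the following. It was
posed for $n=3$ in \cite{Bla16}; for general $n$, compare
\cite[Problem 6.1]{Gru07}.

\begin{prob}[Blaschke]
\label{prob}
Determine the function
$$
 Y_n(x):=\min\{v_n(K):\ v_1(K)=1,\ v_{n-1}(K)=x\},\qquad 0\le x\le1.
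$$
\end{prob}

The graph of $Y_3$, where it is positive, is known as the missing boundary of
the Blaschke diagram. The Alexandrov-Fenchel inequality only bounds the volume
from above, so Problem \ref{prob} asks for inequalities in the reverse
direction.

\subsection{}

Our main result is that Blaschke's problem contains a sphere packing problem.
Define
$$
 \Theta_m:=\sup\frac{\big(\sum_k|B_k|\,r_k^2\big)^2}{\sum_k|B_k|\,r_k^4},
$$
where the supremum is over finite families of disjoint balls
$B_k\subset[0,1]^m$ with radii $r_k$ and volumes $|B_k|$. When the radii are
equal, the quotient is the density of the packing. If $\Delta_m$ denotes the
optimal density of a packing of congruent balls in $\R^m$, then
(Lemma \ref{lem:theta})
$$
 \Delta_m\le\Theta_m\le\min\{1,(m+1)\Delta_m\}.
$$

\begin{thm}
\label{thm:main}
For every $n\ge3$, we have as $x\uparrow1$
$$
 Y_n(x)=1-\frac{2n}{n-2}(1-x)+(c_n+o(1))(1-x)^2,
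$$
where
$$
 c_n=\frac{2n}{(n-1)(n-2)^2}
 \bigg(\frac{n^2(n+1)^2}{2(n+2)(n+3)\,\Theta_{n-1}}-1\bigg).
$$
\end{thm}

The function $Y_n$ therefore determines $\Theta_{n-1}$ exactly, and
$\Delta_{n-1}$ up to a factor $n$. As $n\to\infty$ we have
$c_n\sim1/\Theta_{n-1}$, so the exponential growth rate of $c_n$ is precisely
the exponential decay rate of the sphere packing density. In Blaschke's
original setting,
$$
 c_3=\frac{36}{5\,\Theta_2}-3\in[4.2,\,4.94].
$$
The proof also describes the minimizers. Near most directions, and at angular
scale $\sqrt{1-x}$, they look like a ball from which a packing of caps has
been cut off (Remark \ref{rem:shape}).

The linear term in Theorem \ref{thm:main} belongs to a chain of inequalities
that involves all quermassintegrals. For a body with $v_1=1$, put
$$
 \delta_j:=\frac{n+1-j}{j(j-1)}\,(1-v_j),\qquad 2\le j\le n.
$$
These deficits are nonnegative by the Alexandrov-Fenchel inequality.

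\begin{thm}
\label{thm:chain}
There is $\varepsilon_n>0$ such that every convex body in $\R^n$ with $v_1=1$
and $v_2>1-\varepsilon_n$ satisfies
$$
 \delta_2\ge\delta_3\ge\cdots\ge\delta_n.
$$
Each inequality is strict unless $K$ is a ball. All the constants are optimal:
there are bodies converging to $B$ for which $\delta_n/\delta_2\to1$.
\end{thm}

For the first link of the chain, we can remove the restriction to bodies near
the ball.

\begin{thm}
\label{thm:third}
Every convex body $K$ in $\R^n$ satisfies
$$
 (n-2)\,v_3-3(n-1)\,v_1v_2+(2n-1)\,v_1^3\ge0,
$$
with equality only for balls and points. Equivalently,
$$
 \frac{d^3}{d\lambda^3}\Vol(B+\lambda K)^{1/n}\Big|_{\lambda=0}\ge0.
$$
\end{thm}

The first derivative of this function is nonnegative by monotonicity, and the
second is nonpositive by the Brunn-Minkowski inequality. Theorem
\ref{thm:third} continues the pattern by one step. By Shephard's theorem, it
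fails when $B$ is replaced by a general body.

\subsection{}

Let us describe what was known about Problem \ref{prob}. In $\R^3$, planar
bodies show that $Y_3(x)=0$ for $x\le8/\pi^2$. Among bodies of revolution, the
remaining minimizers are the symmetric spherical zones (see \cite{Had55}), but
Bieri \cite{Bie49} found that zones are not optimal among all bodies. The idea
of testing the problem on balls with caps removed goes back to these works.
Lower bounds for $Y_3$ are due to Groemer \cite{Gro65} and Sangwine-Yager
\cite{SY89}. More recent upper bounds for Alexandrov-Fenchel deficits
\cite{KW25,KPW26} involve weighted integrals or curvature quantities other
than the quermassintegrals.

Our starting point, as in \cite{KW25}, is a weighted form of Minkowski's
integral formulas. Iterating it expresses each $v_j$ through the support
function and its gradient, together with certain nonnegative curvature terms.
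These terms measure how far the curved part of $\partial K$ is from lying on a
sphere. For a minimizer they must be very small, and this forces $\partial K$
to consist approximately of a spherical part and disjoint flat discs. A cap of
angular radius $\alpha$ contributes on the order of $\alpha^{n+1}$ to $1-x$,
and on the order of $\alpha^{n+3}$ to the volume in excess of the linear
bound. It is therefore best to use many small caps, and the only obstruction
is that they must fit on the sphere.

The proof of Theorem \ref{thm:third} uses Brownian motion. Its key identity
\eqref{eq:skew} is an infinitesimal form of the stochastic control argument by
which Chen \cite{Che23} proves that $\lambda^{-1}\log\E e^{\lambda f}$ is
convex in $\lambda$ when $f$ is a convex function of a Gaussian vector.

\begin{rem*}
We do not determine $Y_n$ away from the ball, and we do not know the exact
value of $\Theta_m$ for any $m\ge2$. Whether all the inequalities of Theorem
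\ref{thm:chain} hold for arbitrary convex bodies is also left open.
\end{rem*}

\subsection{}

Section \ref{sec:exp} contains the expansion of the quermassintegrals. In
section \ref{sec:poi}, we control its negative terms and deduce the
inequalities of Theorem \ref{thm:chain}. Section \ref{sec:pack} explains how
packings arise, and section \ref{sec:main} proves Theorem \ref{thm:main}.
Theorem \ref{thm:third} is proved in section \ref{sec:third}, which depends
only on section \ref{sec:exp}.

\section{An expansion of the quermassintegrals}
\label{sec:exp}

\subsection{Notation}

Throughout, $m=n-1$. We write $\int f$ for the mean of $f$ over $S^m$ and
$\|f\|$ for the associated $L^2$-norm. Let $K$ have support function $h$ and
satisfy $v_1=\int h=1$. We put
$$
 u=h-1,\qquad g=|\nabla h|^2,\qquad w=\tfrac12(h^2+g-1),\qquad
 A=\nabla^2h+hI,
$$
where derivatives are taken on the sphere. The boundary point with normal
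$\nu$ is $h\nu+\nabla h$, and its squared norm is $1+2w$. Note that
\begin{equation}
\label{eq:w}
 \nabla w=A\nabla h,\qquad 2uw=2u^2+u^3+ug.
\end{equation}
We call $K$ \emph{smooth} if $h\in C^\infty$ and $A>0$, and \emph{centered} if
$u$ is orthogonal to linear functions. Smooth bodies are dense, and every body
has a centered translate.

Unless stated otherwise, $c,C>0$ depend only on $n$. The symbol $o(\cdot)$
refers to the limit $\|u\|_\infty\to0$. It is uniform in $K$, with all
auxiliary parameters held fixed.

Let $K$ be smooth, and let $\D$ be the mixed discriminant of $m\times m$
matrices. Define scalars $e_s$ and symmetric tensors $T_s$ by
$$
 e_s=\D(A[s],I[m-s]),\qquad \tr(T_sX)=\D(X,A[s-1],I[m-s]).
$$
We use the following standard facts; see \cite[\S5.3]{Sch14} and
\cite{SvH19}. For $1\le s\le m$, the tensor $T_s$ is positive definite and
divergence-free, and it commutes with $A$. We have $T_1=I/m$,
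$\tr T_s=e_{s-1}$, $\tr(T_sA)=e_s$, and $v_j=\int he_{j-1}$. Integration by
parts gives
\begin{equation}
\label{eq:ibp}
 \int fe_s=\int fhe_{s-1}-\int T_s(\nabla f,\nabla h).
\end{equation}
Diagonalizing $A$ shows that
\begin{equation}
\label{eq:newton}
 e_sI=(m-s)\,T_{s+1}+s\,T_sA\qquad(0\le s\le m),
\end{equation}
where terms with coefficient zero are omitted. The curvature terms mentioned
in the introduction are
$$
 \rho_s:=T_s(A\nabla h,\nabla h)\ge0,\qquad J_s:=\int\rho_s.
$$
Errors will be measured by $\Gamma_s:=\|u\|^2+J_1+\cdots+J_s$.

By \eqref{eq:ibp}, we have $1-v_2=\frac1m\int g-\|u\|^2$. If $K$ is centered,
then $u$ contains only spherical harmonics of degree at least two, so
$\int g\ge2n\|u\|^2$ and $1-v_2\ge\|u\|^2$. As $L^2$-convergence of support
functions implies uniform convergence, $v_2\to1$ forces $\|u\|_\infty\to0$.
So does $v_{n-1}\to1$, because $v_{n-1}^{1/(n-1)}\le v_2^{1/2}\le1$.

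\begin{lem}
\label{lem:grad}
If $\|u\|_\infty\le1$, then $\|g\|_\infty\le C\|u\|_\infty$ and
$\|g\|+\|w\|\le C\|u\|$.
\end{lem}

\begin{proof}
Fix $\nu$ and let $a=|\nabla h(\nu)|\le2$. Suppose that $\nu'$ lies at distance
$r\in[a/16,a/8]$ from $\nu$, in a direction making an angle at most $\pi/3$
with $\nabla h(\nu)$. As $h(\nu)\nu+\nabla h(\nu)\in K$,
$$
 u(\nu')-u(\nu)\ge\tfrac12a\sin r-h(\nu)(1-\cos r)\ge\tfrac14ar-r^2
 \ge\tfrac1{128}a^2.
$$
Such points fill a fixed fraction of the cap of radius $a/8$ about $\nu$.
Hence $g\le C\mathcal Mu$, where $\mathcal M$ is the Hardy-Littlewood maximal
operator of the sphere. This operator is bounded on $L^2$ and $L^\infty$.
\end{proof}

\subsection{The expansion}

The next lemma is the computational basis of this paper.

\begin{lem}
\label{lem:exp}
Let $K$ be smooth, let $2\le j\le n$, and put
$b_j=\frac{(j-2)(j-3)}{4(n+3-j)}$. Then
\begin{multline*}
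 2\delta_j=\int g-(n+1-j)\|u\|^2+(j-2)\int ug-b_j\|g\|^2\\
 -2\sum_{s=1}^{j-2}\frac{j-1-s}{j-1}J_s+o(\Gamma_{j-2}).
\end{multline*}
\end{lem}

\begin{proof}
Put $q=n+1-j$, and consider the homogenized Gegenbauer polynomials
$$
 Z_k(h,g)=\sum_{0\le a\le k/2}(-1)^a\binom k{2a}
 \frac{1\cdot3\cdots(2a-1)}{q(q+2)\cdots(q+2a-2)}\,h^{k-2a}g^a.
$$
Write $\partial=\partial_h-2h\partial_g$. Comparing coefficients gives
$$
 g\,\partial Z_k=(q+k-1)(hZ_k-Z_{k+1}),
$$
and \eqref{eq:w} gives
$\nabla Z_k=(\partial Z_k)\nabla h+2(\partial_gZ_k)A\nabla h$.

Let $1\le k\le j-1$ and $s=j-k$. As $m-s+1=q+k-1$, \eqref{eq:newton} yields
$$
 (q+k-1)\,T_s(\nabla h,\nabla h)=ge_{s-1}-(s-1)\rho_{s-1}.
$$
Therefore \eqref{eq:ibp} with $f=Z_k$ becomes
$$
 \int Z_ke_s=\int Z_{k+1}e_{s-1}-2\int(\partial_gZ_k)\rho_s
 +\frac{s-1}{q+k-1}\int(\partial Z_k)\rho_{s-1}.
$$
We sum over $k$ and use $Z_1=h$ to obtain the exact identity
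\begin{equation}
\label{eq:exact}
 v_j=\int Z_j(h,g)+\sum_{s=1}^{j-2}\int P_s(h,g)\,\rho_s,
\end{equation}
where
$$
 P_s=-2\partial_gZ_{j-s}+\frac{s\,\partial Z_{j-s-1}}{q+j-s-2}.
$$
At $(h,g)=(1,0)$ we have $-2\partial_gZ_k=k(k-1)/q$ and
$\partial Z_k=k(q+k-1)/q$. Thus $P_s(h,g)=j(j-1-s)/q+o(1)$. Finally,
$\int u=0$ and Lemma \ref{lem:grad} give
$$
 \int Z_j=1+\binom j2\bigg(\|u\|^2-\frac1q\int g-\frac{j-2}q\int ug\bigg)
 +\frac{3\binom j4}{q(q+2)}\|g\|^2+o(\|u\|^2).
$$
Substituting into \eqref{eq:exact} completes the proof.
\end{proof}

The leading term $\int g$ does not depend on $j$. Taking differences, we find
for $2\le j\le n-1$
\begin{multline}
\label{eq:diff}
 2(\delta_j-\delta_{j+1})=\sum_{s=1}^{j-1}\frac{2s}{j(j-1)}
 \bigg(J_s-\|u\|^2-\int ug\bigg)\\
 +(b_{j+1}-b_j)\|g\|^2+o(\Gamma_{j-1}).
\end{multline}
The weights in the sum add up to one, and $b_{j+1}\ge b_j$.

\section{A Poincar\'e inequality}
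\label{sec:poi}

We must now show that $J_s$ outweighs the negative terms in \eqref{eq:diff}.
The difficulty is that $A$ need not be close to $I$ in any pointwise sense.
Let $\Pi_L$ be the orthogonal projection onto the spherical harmonics of
degree at most $L$, where $L\ge1$. We first show that $w$ has almost no high
frequencies.

\begin{lem}
\label{lem:high}
Let $K$ be smooth with $\|u\|_\infty\le1$, and let $f=w-\Pi_Lw$. Then
$$
 \|f\|^2\le\frac CLJ_1,\qquad
 \int f^2e_s\le\frac CLJ_1+o(\Gamma_s)\quad(1\le s\le m).
$$
\end{lem}

\begin{proof}
Solve $-\Delta\varphi=f$. Then $\|\nabla\varphi\|\le\|f\|/L$, and
$\|\nabla^2\varphi\|\le\|f\|$ by Bochner's formula. Integration by parts gives
$$
 \int A(\nabla\varphi,\nabla\varphi)
 =\int\Big(h|\nabla\varphi|^2-\Delta\varphi\,\nabla h\cdot\nabla\varphi
 -\nabla^2\varphi(\nabla h,\nabla\varphi)\Big)\le\frac CL\|f\|^2.
$$
By \eqref{eq:w} and Cauchy-Schwarz,
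$$
 \|f\|^2=\int A(\nabla h,\nabla\varphi)\le(mJ_1)^{1/2}(C/L)^{1/2}\|f\|,
$$
which is the first claim. Next, \eqref{eq:ibp} gives
$$
 \int f^2e_s=\int hf^2e_{s-1}-2\int f\rho_s
 +2\int f\,T_s(\nabla\Pi_Lw,\nabla h).
$$
For fixed $L$, both $\|f\|_\infty$ and $\|\nabla h\|_\infty$ are $o(1)$, and
$\|\nabla\Pi_Lw\|_\infty\le C_L\|u\|$. As $\int e_{s-1}=v_{s-1}\le1$, the last
term is at most $o(\|u\|)(\int f^2e_{s-1})^{1/2}$. Thus
$\int f^2e_s\le3\int f^2e_{s-1}+o(\Gamma_s)$, and the second claim follows by
induction.
\end{proof}

\begin{prop}
\label{prop:poi}
Let $K$ be smooth and centered, and let $1\le s\le m-1$. For every fixed $L$,
$$
 J_s-\|u\|^2-\int ug\ \ge\ \|u\|^2-\tfrac12\|\Pi_Lu\|^2
 -\big(CL^{-1/2}+o(1)\big)\Gamma_s.
$$
\end{prop}

\begin{proof}
We begin with a continuity property. Smooth functions $a,b$ on the sphere are
differences of support functions. Up to normalization, $\int ae_s$ and
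$\int a\tr(T_s(\nabla^2b+bI))$ are mixed volumes of these functions with
copies of $K$ and $B$. Hence
\begin{equation}
\label{eq:weak}
 \int ae_s\to\int a,\qquad \int a\tr(T_s\nabla^2b)\to\frac1m\int a\Delta b
\end{equation}
as $K\to B$, for every $1\le s\le m$. By linearity, the convergence is uniform
for $a,b$ in a bounded subset of a finite-dimensional space.

Let $\psi=\Pi_Lu$, and let $\chi$ be the mean zero solution of
$-\Delta\chi=m\psi$. Then $\|\chi\|_{C^2}\le C_L\|u\|$. As $T_sA$ is positive
definite,
\begin{equation}
\label{eq:test}
 J_s\ge2\int T_s(\nabla w,\nabla\chi)-\int T_s(A\nabla\chi,\nabla\chi).
\end{equation}
By \eqref{eq:newton}, integration by parts and \eqref{eq:weak}, the last
integral equals $\frac1m\|\nabla\chi\|^2+o(\|u\|^2)$. As $K$ is centered,
$\frac1m\|\nabla\chi\|^2\le\frac m{2n}\|\psi\|^2\le\frac12\|\psi\|^2$.

The first integral in \eqref{eq:test} equals $-\int w\tr(T_s\nabla^2\chi)$.
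Split $w=\Pi_{L'}w+f$ with $L'\ge L$. By \eqref{eq:weak}, the first summand
contributes $\int w\psi+o(\|u\|^2)$. By Lemma \ref{lem:high}, the contribution
of the second has modulus at most
$$
 C_L\|u\|\int|f|e_{s-1}\le C_L\|u\|\big(CJ_1/L'+o(\Gamma_s)\big)^{1/2}.
$$
Since $L'$ is arbitrary, we have shown that
$$
 J_s\ge2\int w\psi-\tfrac12\|\psi\|^2-o(\Gamma_s).
$$
On the other hand, \eqref{eq:w} gives
$-\|u\|^2-\int ug=\|u\|^2-2\int uw+o(\|u\|^2)$. We add these two relations and
note that
$$
 \bigg|\int(u-\psi)w\bigg|\le\|u\|\,\|w-\Pi_Lw\|\le CL^{-1/2}\Gamma_s
$$
by Lemma \ref{lem:high}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:chain}]
Let $K$ be smooth and centered. As $L$ is arbitrary in Proposition
\ref{prop:poi}, \eqref{eq:diff} gives
$$
 2(\delta_j-\delta_{j+1})\ge\tfrac12\|u\|^2-o(\Gamma_{j-1}).
$$
By \eqref{eq:diff} and Lemma \ref{lem:grad}, we also have
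$$
 2(\delta_j-\delta_{j+1})\ge c\,\Gamma_{j-1}-C\|u\|^2-o(\Gamma_{j-1}).
$$
A suitable convex combination of these bounds shows that
\begin{equation}
\label{eq:coercive}
 \delta_j-\delta_{j+1}\ge c\,\Gamma_{j-1}\ge c\|u\|^2
\end{equation}
when $v_2$ is sufficiently close to $1$. The inequality between the outer
terms extends to nonsmooth bodies by approximation. Optimality of the
constants will be shown in section \ref{sec:upper}.
\end{proof}

\section{Packings}
\label{sec:pack}

In this section we work in $\R^m$. A \emph{packing function} is a function
$$
 d(x)=\sum_k(r_k-|x-x_k|)_+,
$$
where the open balls $B(x_k,r_k)$ are disjoint. Equivalently, $d$ is the
distance to the complement of their union. The family of balls may be empty or
infinite.

\subsection{The constant $\Theta_m$}

We first justify the comparison with $\Delta_m$.

\begin{lem}
\label{lem:theta}
We have $\Delta_m\le\Theta_m\le\min\{1,(m+1)\Delta_m\}$.
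\end{lem}

\begin{proof}
Small congruent balls give the lower bound, and Cauchy-Schwarz gives
$\Theta_m\le1$. Given a packing of the unit cube, let
$\mu_p=\sum_k|B_k|r_k^p$ and $a^2=\mu_4/\mu_2$. Let $N(r)$ count the balls of
radius at least $r$, and let $\omega_m$ be the volume of the unit ball. As
cubes tile space, $\omega_mr^mN(r)\le\Delta_m$. Hence
\begin{align*}
 \frac{\mu_2^2}{\mu_4}=\frac{2\mu_2}{a^2}-\frac{\mu_4}{a^4}
 &=\int_0^\infty\omega_mr^mN(r)
 \bigg(\frac{2(m+2)r}{a^2}-\frac{(m+4)r^3}{a^4}\bigg)dr\\
 &\le\Delta_m\int_0^\infty\big(2(m+2)t-(m+4)t^3\big)_+dt
 =\frac{(m+2)^2}{m+4}\Delta_m,
\end{align*}
and $(m+2)^2\le(m+1)(m+4)$.
\end{proof}

On each ball of a packing we have
\begin{equation}
\label{eq:moments}
 \int_{B_k}d^2\,dx=\frac{2|B_k|r_k^2}{n(n+1)},\qquad
 \int_{B_k}d^4\,dx=\frac{24|B_k|r_k^4}{n(n+1)(n+2)(n+3)}.
\end{equation}
This leads us to define
$$
 \Lambda:=\frac{6n(n+1)}{(n+2)(n+3)\,\Theta_m}>1.
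$$
Let $Q_R$ be the cube of side $R$ centered at the origin. We denote the mean
and variance of a function over $Q_R$ by $\langle\cdot\rangle_R$ and $\Var_R$.

\begin{lem}
\label{lem:window}
Let $d$ be a packing function with $\langle d^4\rangle_R\le M$ for all
$R\ge1$. Then
$$
 \langle d^4\rangle_R\ge\Lambda\langle d^2\rangle_R^2-\eta(R,M),
$$
where $\eta(R,M)$ does not depend on $d$ and tends to zero as $R\to\infty$.
\end{lem}

\begin{proof}
A ball of radius $r$ that meets $Q_R$ lies in $Q_{R+4r}$, so
$r^{m+4}\le CM(R+4r)^m$. Thus $r\le C_MR^{m/(m+4)}$. The balls that cross
$\partial Q_R$ therefore cover a fraction of $Q_R$ that tends to zero
uniformly. By Cauchy-Schwarz, the same is true of their contribution to
$\langle d^2\rangle_R$, which is itself at most $\sqrt M$. For the balls
contained in $Q_R$, the inequality holds without error by \eqref{eq:moments}
and the definition of $\Theta_m$.
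\end{proof}

\subsection{A rigidity lemma}

We now show that packing functions are forced when the curvature terms vanish.
The statement is in the spirit of the classification of zero-energy states of
line energies in \cite{JOP02}, though the proof is different.

\begin{lem}
\label{lem:rigid}
Let $f_i$ be smooth functions on $\R^m$ with $A_i=\nabla^2f_i>0$, and put
$p_i=\nabla f_i-x$. Suppose that $f_i\to f$ locally uniformly, that
$f(x)/|x|\to\infty$ as $|x|\to\infty$, and that
$$
 T_s(A_i)(A_ip_i,p_i)\to0\quad\text{in }L^1_{\rm loc}
 \qquad(1\le s\le m-1).
$$
Then $f=\frac12|x|^2+a-\frac12d^2$ for a constant $a$ and a packing function
$d$.
\end{lem}

\begin{proof}
By convexity, the $p_i$ are locally bounded and converge almost everywhere.
Put $w_i=f_i-\frac12|x|^2+\frac12|p_i|^2$, so that $\nabla w_i=A_ip_i$. We have
$|A_ip_i|^2\le\tr A_i\cdot A_i(p_i,p_i)$, and $\tr A_i$ is bounded in
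$L^1_{\rm loc}$. The hypothesis for $s=1$ therefore gives $\nabla w_i\to0$ in
$L^1_{\rm loc}$. Thus $w_i$ converges almost everywhere to a constant $a$.

We claim that $(w_i-a)^2e_s(A_i)\to0$ in $L^1_{\rm loc}$ for $0\le s\le m-1$.
For $s=0$ this is bounded convergence. As
$\operatorname{div}(T_sp_i)=e_s-e_{s-1}$, we have for $\chi\in C_c^\infty$
\begin{multline*}
 \int\chi(w_i-a)^2(e_s-e_{s-1})\,dx
 =-\int(w_i-a)^2\,T_s(\nabla\chi,p_i)\,dx\\
 -2\int\chi(w_i-a)\,T_s(A_ip_i,p_i)\,dx.
\end{multline*}
Since $0\le T_s\le e_{s-1}I$, the claim follows by induction.

Let $f^*$ be the Legendre transform of $f$, and put
$W(y)=\frac12|y|^2-f^*(y)$. Define $W_i$ in the same way from $f_i$, so that
$w_i=W_i\circ\nabla f_i$. Because $f$ is superlinear, for $y$ in a bounded set
and $i$ large the supremum defining $f_i^*(y)$ is attained in a fixed bounded
set. In particular, $f_i^*\to f^*$ locally uniformly. The substitution
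$y=\nabla f_i(x)$ transforms $m\,e_{m-1}(A_i)\,dx$ into $\Delta f_i^*\,dy$.
Our claim for $s=m-1$ thus shows that the measure $\Delta f^*$ is supported on
the closed set $F=\{W=a\}$. Being convex, $f^*$ is affine on each component of
$\R^m\setminus F$.

As $\nabla f(x)\in F$ for almost every $x$, we have
$$
 f(x)=\sup_{y\in F}\{x\cdot y-f^*(y)\}=\tfrac12|x|^2+a-\tfrac12\dist(x,F)^2.
$$
In particular $f\le\frac12|x|^2+a$, and so $W\le a$. On a component $\Omega$
of $\R^m\setminus F$, it follows that
$W(y)-a=\frac12(|y-x_0|^2-r^2)<0$ for some $x_0$ and $r$. Thus
$\Omega\subset B(x_0,r)$. As $W=a$ on $\partial\Omega$, we also have
$\partial\Omega\subset\partial B(x_0,r)$. Hence $\Omega=B(x_0,r)$, and
$\dist(\cdot,F)$ is a packing function.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Put
$$
 \beta:=4(b_n-b_{n-1})=\frac{n(n+1)}{12}-1\ge0,\qquad
 \kappa:=(1+\beta)\Lambda-1>0.
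$$
For a body with $v_1=1$ and $v_{n-1}=x$, we have
$$
 v_n=1-\frac{2n}{n-2}(1-x)+n(n-1)(\delta_{n-1}-\delta_n),\qquad
 \delta_{n-1}=\frac{2(1-x)}{(n-1)(n-2)}.
$$
As $c_n=2n\kappa/((n-1)(n-2)^2)$, we must show that the minimizers in Problem
\ref{prob} satisfy
\begin{equation}
\label{eq:goal}
 8(\delta_{n-1}-\delta_n)=(\kappa+o(1))(2\delta_{n-1})^2.
\end{equation}

\subsection{The upper bound}
\label{sec:upper}

Consider finitely many disjoint closed caps of $S^m$, with centers $\nu_k$ and
angular radii $\alpha_k\le t$, where $t$ is small. Let
$$
 K_0=\{z\in B:\ z\cdot\nu_k\le\cos\alpha_k\text{ for all }k\}.
$$
Its support function is $\cos d$, where
$d(\nu)=\sum_k(\alpha_k-\dist(\nu,\nu_k))_+$.

We claim that \eqref{eq:exact} holds for $K_0$ with the curvature terms
omitted. By mollification, \eqref{eq:exact} is valid for any body with a
$C^{1,1}$ support function, whatever its mean width. We obtain such a body by
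replacing each facet of $K_0$ with a piece of a sphere of large radius $R$
that has the same rim. The normals of these pieces form a set of measure
$O(R^{-m})$, on which $\rho_s=O(R^s)$. Elsewhere $w=0$, and hence $\rho_s=0$
by \eqref{eq:w}. As only $s\le m-1$ occurs in \eqref{eq:exact}, the claim
follows by letting $R\to\infty$.

Lemma \ref{lem:exp} and \eqref{eq:diff} therefore apply to $K=K_0/v_1(K_0)$
with all $J_s=0$. For this body,
$$
 u=-\tfrac12\Big(d^2-\int d^2\Big)+O(t^4),\qquad g=d^2+O(t^4).
$$
Consequently,
\begin{equation}
\label{eq:caps}
\begin{aligned}
 2\delta_j&=\int d^2+O(t^4)\qquad(2\le j\le n),\\
 8(\delta_{n-1}-\delta_n)&=(1+\beta)\int d^4-\Big(\int d^2\Big)^2+o(t^4).
\end{aligned}
\end{equation}

Now fix a finite family of disjoint closed balls, with radii $r_k$, in the
open unit cube. As $t\to0$, all but a vanishing fraction of $S^m$ can be
covered by disjoint $(1+o(1))$-bi-Lipschitz images of a cube of side $t$.
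Place a scaled copy of the packing in each image, using caps of radii $tr_k$.
By \eqref{eq:moments},
$$
 \int d^2=(a+o(1))t^2,\qquad \int d^4=(\Lambda'+o(1))\Big(\int d^2\Big)^2,
$$
where $a>0$ and $\Lambda'$ depend only on the packing. We may choose the
packing so that $\Lambda'$ is arbitrarily close to $\Lambda$.

Every sufficiently small value of $\delta_{n-1}$ can be attained without
affecting these asymptotics. To this end, choose $t$ too large by a suitable
factor $1+o(1)$, and then shrink all radii continuously by a common factor
$1-o(1)$. Thus \eqref{eq:caps} proves the upper bound in \eqref{eq:goal}. It
also gives $\delta_n/\delta_2\to1$, which completes the proof of Theorem
\ref{thm:chain}.

\subsection{The lower bound}

Let $K_i$ be minimizers with $v_{n-1}(K_i)\uparrow1$. We replace them by smooth
centered bodies with $v_1=1$, changing each $\delta_j$ by
$o(\delta_{n-1}^2)$. The index $i$ will usually be suppressed.

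Put $\ell^2=\int g$. The upper bound just proved and \eqref{eq:coercive} give
$\Gamma_{m-1}\le C\delta_{n-1}^2$. By Lemmas \ref{lem:grad} and \ref{lem:exp},
it follows that $\ell^2=(2+o(1))\delta_{n-1}$ and
\begin{equation}
\label{eq:apriori}
 \int G\le C,\qquad\text{where }
 G:=\ell^{-4}(u^2+g^2+\rho_1+\cdots+\rho_{m-1}).
\end{equation}
Moreover, \eqref{eq:diff} and Proposition \ref{prop:poi} yield
$$
 8(\delta_{n-1}-\delta_n)\ge4\|u-\Pi_Lu\|^2+\beta\|g\|^2
 -(CL^{-1/2}+o(1))\ell^4.
$$
It therefore suffices to prove, for each fixed $L$, that
\begin{equation}
\label{eq:suffices}
 \liminf_{i\to\infty}\ \ell^{-4}\big(4\|u-\Pi_Lu\|^2+\beta\|g\|^2\big)
 \ge\kappa.
\end{equation}

We do this by magnifying the body around a random direction. Let $O$ be
uniformly distributed on $SO(n)$. For $x\in\R^m$, put $z(x)=O(\ell x,1)$ and
$\nu(x)=z(x)/|z(x)|$, and define
$$
 \tilde u(x)=\ell^{-2}u(\nu(x)),\qquad \tilde g(x)=\ell^{-2}g(\nu(x)).
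$$
Fix $R,M\ge1$, and consider the random variable
$$
 \Psi=4\Var_R(\tilde u)+\beta\langle\tilde g^2\rangle_R
 -\kappa\,(2\langle\tilde g\rangle_R-1).
$$
Each $\nu(x)$ is uniformly distributed on the sphere. Hence
$\E\langle\tilde g\rangle_R=1$ and
$\E\langle\tilde g^2\rangle_R=\ell^{-4}\|g\|^2\le C$. As
$\|\nabla\Pi_Lu\|_\infty\le C_L\ell^2$, the oscillation of
$\ell^{-2}\Pi_Lu(\nu(x))$ over $Q_R$ tends to zero. Therefore
\begin{equation}
\label{eq:mean}
 \E\Psi\le\ell^{-4}\big(4\|u-\Pi_Lu\|^2+\beta\|g\|^2\big)-\kappa+o(1).
\end{equation}

Call $O$ \emph{good} if $\mathcal MG(\nu(0))\le M$. By \eqref{eq:apriori} and
the weak $(1,1)$ maximal inequality, $O$ is bad with probability at most
$C/M$. Since $\Psi\ge-2\kappa\langle\tilde g\rangle_R$, Cauchy-Schwarz gives
\begin{equation}
\label{eq:bad}
 \E[\Psi\,1_{\rm bad}]\ge-CM^{-1/2}.
\end{equation}

Now let $O_i$ be any sequence such that $O_i$ is good for $K_i$. Let $H_i$ be
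the support function of $K_i$ on $\R^n$. The functions
$$
 f_i(x):=\ell^{-2}\big(H_i(z(x))-1\big)
 =\tfrac12|x|^2+|z(x)|\,\tilde u(x)+o(1)
$$
are smooth with positive definite Hessians, and they are bounded in
$L^2_{\rm loc}$. Along a subsequence, they converge locally uniformly to a
convex function $f=\frac12|x|^2+\bar u$. We check that Lemma \ref{lem:rigid}
applies.

Identify the tangent space at $\nu(x)$ with $\R^m$ by a rotation close to
$O_i^{-1}$. As $\nabla H_i=h\nu+\nabla h$ and $\nabla^2H_i=A/|z|$, we have
locally uniformly
$$
 p_i=\ell^{-1}\nabla h+o(1),\qquad \nabla^2f_i=S_i^{\top}AS_i
 \quad\text{with }S_i\to I.
$$
In particular, $\tilde g\to|\nabla\bar u|^2$ almost everywhere and locally
boundedly. Since $O_i$ is good,
\begin{equation}
\label{eq:growth}
 \langle\bar u^2+|\nabla\bar u|^4\rangle_{R'}\le CM
 \qquad\text{for all }R'\ge1.
\end{equation}
Thus $r^{-2}f(rx)\to\frac12|x|^2$ as $r\to\infty$, first in $L^2_{\rm loc}$
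and then, by convexity, locally uniformly. So $f$ is superlinear.

By \eqref{eq:newton}, the entries of $T_sA$ are linear combinations of the
$s\times s$ minors of $A$. Each such minor of a positive definite matrix has
modulus at most $Ce_s$. Hence
$$
 T_s(\nabla^2f_i)(\nabla^2f_i\,p_i,p_i)
 =\ell^{-2}\rho_s(\nu(x))+o(1)\,e_s(\nabla^2f_i).
$$
For $s\le m-1$, the first term has mean at most $CM\ell^2$ over any fixed cube
$Q_{R'}$ once $i$ is large. In the second,
$e_s(\nabla^2f_i)\le\det(I+\nabla^2f_i)$ is bounded in $L^1_{\rm loc}$, because
the maps $x\mapsto x+\nabla f_i(x)$ are injective and locally bounded. All
hypotheses of Lemma \ref{lem:rigid} are therefore satisfied.

We conclude that $\bar u=a-\frac12d^2$ for a packing function $d$, and thus
$|\nabla\bar u|^2=d^2$ almost everywhere. By \eqref{eq:growth} and Lemma
\ref{lem:window}, along our subsequence
\begin{align*}
 \lim\Psi(O_i)&=(1+\beta)\langle d^4\rangle_R-\langle d^2\rangle_R^2
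 -\kappa\,(2\langle d^2\rangle_R-1)\\
 &\ge\kappa\,(\langle d^2\rangle_R-1)^2-(1+\beta)\,\eta(R,CM).
\end{align*}
This argument applies to every subsequence and every choice of good $O_i$.
Together with \eqref{eq:bad}, it gives
$$
 \liminf_{i\to\infty}\E\Psi\ge-(1+\beta)\,\eta(R,CM)-CM^{-1/2}.
$$
We insert this in \eqref{eq:mean}, and let $R\to\infty$ and then $M\to\infty$.
This proves \eqref{eq:suffices}, and with it Theorem \ref{thm:main}. \qed

\begin{rem}
\label{rem:shape}
The proof gives a precise meaning to the description of the minimizers in the
introduction. Outside a set of directions of measure at most $C/M$, every
limit of their magnified support functions $\tilde u$ has the form
$a-\frac12d^2$ for a packing function $d$. This is exactly the magnified
support function of the bodies in section \ref{sec:upper}.
\end{rem}

\section{A third-order inequality for general convex bodies}
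\label{sec:third}

It remains to prove Theorem \ref{thm:third}. Denote the left-hand side of its
first inequality by $\Phi$. The third derivative in the theorem equals
$(n-1)\Vol(B)^{1/n}\Phi$, so the two formulations are equivalent.

Let $K$ be smooth and centered with $v_1=1$. For $j=2,3$, \eqref{eq:exact}
reads
$$
 v_2=\int\Big(h^2-\frac gm\Big),\qquad
 v_3=\int\Big(h^3-\frac{3hg}{n-2}\Big)+\frac{3J_1}{n-2}.
$$
Using \eqref{eq:w}, we obtain
\begin{equation}
\label{eq:phi}
 \Phi=3\|u\|^2+(n+1)\int u^3-6\int uw+3J_1.
\end{equation}
Far from the ball, the cubic term is no longer negligible. We will absorb itby completing a square on Wiener space.

Let $(X_t)_{0\le t\le1}$ be standard Brownian motion in $\R^n$, and let $P_t$
be its semigroup. Let $H$ be the support function of $K$ on $\R^n$, put
$U(z)=H(z)-|z|$, and extend $w$ to be $0$-homogeneous. Then $\nabla U$ is
bounded and $|\nabla^2U(z)|=O(1/|z|)$, which is locally square integrable as
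$n\ge3$. Define the martingales
$$
 M_t=P_{1-t}U(X_t),\qquad N_t=\nabla P_{1-t}U(X_t),\qquad
 \Sigma_t=\nabla^2P_{1-t}U(X_t),
$$
and put $\zeta_t=\int_0^tN_s\,ds$ and $\zeta=\zeta_1$. We have $M_0=0$ and
$dM_t=N_t\cdot dX_t$. By the Clark-Ocone formula and the It\^o isometry,
\begin{equation}
\label{eq:dual}
 \E[M_tf(X_t)]=\E[\nabla f(X_t)\cdot\zeta_t]
\end{equation}
for any $f$ in the Gaussian Sobolev space $W^{1,2}$. We apply this with
$f=|\nabla P_{1-t}U|^2$. It\^o's formula then gives
\begin{equation}
\label{eq:skew}
 \E M_1^3=3\int_0^1\E[M_t|N_t|^2]\,dt
 =6\int_0^1\E\,\Sigma_t(N_t,\zeta_t)\,dt=3\,\E\,\Sigma_1(\zeta,\zeta).
\end{equation}

Let $\gamma=\E|X_1|$, so that $\E|X_1|^{-1}=\gamma/m$ and
$\E|X_1|^3=(n+1)\gamma$. As $\nabla^2H(z)z=0$, we have
$\nabla w=\nabla^2H\,\nabla U$. Polar coordinates and \eqref{eq:dual} yield
$$
 \gamma(n+1)\int u^3=\E M_1^3,\quad
 \gamma\int uw=\E\,\nabla^2H(N_1,\zeta),\quad
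 \gamma J_1=\E\,\nabla^2H(N_1,N_1),
$$
where $\nabla^2H$ is evaluated at $X_1$. The Hessian of $|z|$ is at most
$I/|z|$, so $\Sigma_1\ge\nabla^2H-I/|X_1|$. Thus \eqref{eq:phi} and
\eqref{eq:skew} imply
\begin{equation}
\label{eq:square}
 \frac\gamma3\,\Phi\ge\E\,\nabla^2H(N_1-\zeta,N_1-\zeta)+\gamma\|u\|^2
 -\E\frac{|\zeta|^2}{|X_1|}.
\end{equation}
The first term is nonnegative because $H$ is convex. For the last term, we use
a correlation inequality.

\begin{lem}
\label{lem:corr}
We have $\E[|\zeta|^2/|X_1|]\le\E|\zeta|^2\,\E|X_1|^{-1}$.
\end{lem}

\begin{proof}
Let $Y$ be a spherical harmonic with $-\Delta Y=\lambda Y$, extended to be
$0$-homogeneous. The skew product decomposition of Brownian motion
\cite[\S7.15]{IM65} gives
$$
 P_\tau Y(z)=Y(z)\,\E\exp\bigg(-\frac\lambda2\int_0^{\tau/|z|^2}
 \frac{ds}{|X_s'|^2}\bigg),
$$
where $X'$ is a Brownian motion started on the unit sphere. The second factor
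is positive and nondecreasing in $|z|$. Expand the components of the
$0$-homogeneous field $\nabla U$ in spherical harmonics. It follows that, for
any $\tau,\tau'>0$, the mean of $P_\tau\nabla U\cdot P_{\tau'}\nabla U$ over
the sphere of radius $r$ is nondecreasing in $r$.

Let $0<s<t<1$. Given $X_t$, the vector $X_s$ is Gaussian with mean $(s/t)X_t$
and scalar covariance. By homogeneity, $\E[N_s\,|\,X_t]=P_\tau\nabla U(X_t)$
for some $\tau>0$. Hence $\E[N_s\cdot N_t\,|\,|X_t|]$ is nondecreasing in
$|X_t|$. On the other hand, $P_{1-t}|\cdot|^{-1}$ is radial and nonincreasing.
The Markov property and Chebyshev's association inequality now give
$$
 \E\big[N_s\cdot N_t/|X_1|\big]\le\E[N_s\cdot N_t]\,\E|X_1|^{-1}.
$$
It remains to integrate over $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
Let $U=\sum_kU_k$ be the Hermite expansion of $U$. As $K$ is centered and
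$v_1=1$, we have $U_0=U_1=0$. Moreover,
$$
 \E|\zeta|^2=2\int_0^1(1-s)\,\E|N_s|^2\,ds=2\int_0^1\E M_t^2\,dt
 =\sum_{k\ge2}\frac2{k+1}\,\E U_k(X_1)^2.
$$
Since $\E U(X_1)^2=n\|u\|^2$, \eqref{eq:square} and Lemma \ref{lem:corr} give
$$
 \frac\Phi3\ge\sum_{k\ge2}\bigg(\frac1n-\frac2{(n-1)(k+1)}\bigg)\E U_k(X_1)^2.
$$
Both sides are continuous in $K$, so this holds for every centered body with
$v_1=1$. As $n\ge3$, the coefficients on the right are nonnegative, and they
are positive for $k\ge3$. Thus $\Phi\ge0$.

If $\Phi=0$, then $U=U_2$ is a polynomial. Being $1$-homogeneous, it is
linear, and therefore it vanishes. Hence $K=B$. The general case follows by
scaling and translation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKW23}
A.~Bernig, J.~Kotrbat\'y, and T.~Wannerer.
Hard Lefschetz theorem and Hodge-Riemann relations for convex valuations.
arXiv:2312.12294, 2023.

\bibitem{Bie49}
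H.~Bieri.
Mitteilung zum Problem eines konvexen Extremalk\"orpers.
\emph{Arch. Math.}, 1:462--463, 1949.

\bibitem{Bla16}
W.~Blaschke.
Eine Frage \"uber konvexe K\"orper.
\emph{Jahresber. Deutsch. Math.-Verein.}, 25:121--125, 1916.

\bibitem{Che23}
W.-K.~Chen.
A Gaussian convexity for logarithmic moment generating functions with
applications in spin glasses. arXiv:2311.08351, 2023.

\bibitem{Gro65}
H.~Groemer.
Eine neue Ungleichung f\"ur konvexe K\"orper.
\emph{Math. Z.}, 86:361--364, 1965.

\bibitem{Gru07}
P.~M. Gruber.
\emph{Convex and Discrete Geometry}. Springer, 2007.

\bibitem{Had55}
H.~Hadwiger.
\emph{Altes und Neues \"uber konvexe K\"orper}. Birkh\"auser, 1955.

\bibitem{IM65}
K.~It\^o and H.~P. McKean.
\emph{Diffusion Processes and their Sample Paths}. Springer, 1965.

\bibitem{JOP02}
P.-E. Jabin, F.~Otto, and B.~Perthame.
Line-energy Ginzburg-Landau models: zero-energy states.
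\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 1:187--202, 2002.

\bibitem{KPW26}
K.-K. Kwong, S.~Parkins, and G.~Wheeler.
Heintze-Karcher and reverse Alexandrov-Fenchel inequalities via focal
geometry. arXiv:2603.23946, 2026.

\bibitem{KW25}
K.-K. Kwong and Y.~Wei.
Upper bounds for the Alexandrov-Fenchel deficit via integral formulas.
arXiv:2503.15884, 2025.

\bibitem{SY89}
J.~R. Sangwine-Yager.
The missing boundary of the Blaschke diagram.
\emph{Amer. Math. Monthly}, 96:233--237, 1989.

\bibitem{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn-Minkowski Theory}.
Cambridge University Press, second edition, 2014.

\bibitem{SvH19}
Y.~Shenfeld and R.~van Handel.
Mixed volumes and the Bochner method.
\emph{Proc. Amer. Math. Soc.}, 147:5385--5402, 2019.

\bibitem{She60}
G.~C. Shephard.
Inequalities between mixed volumes of convex sets.
\emph{Mathematika}, 7:125--138, 1960.

\bibitem{vH23}
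R.~van Handel.
Shephard's inequalities, Hodge-Riemann relations, and a conjecture of Fedotov.
arXiv:2109.05169, 2021.

\end{thebibliography}

\end{document}
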